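\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cD}{\mathcal{D}}
\begin{document}
\title{Exact negative fluctuation-dissipation ratio in a model of vibrated granular media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive off-equilibrium fluctuation-dissipation relations for the Tetris lattice gas under gravity from its microscopic rules. For a deep pile that compacts by expelling a buried vacancy, we prove that the response of the height to the shaking amplitude is negative and that the fluctuation-dissipation ratio tends to $X=-8$. This holds at every amplitude and for every box width of at least five sites. The value is minus twice the size of the smallest mobile void. For arbitrary initial packings, we express $X$ in the limit of weak shaking through barrier heights and avalanche sizes. We compare these results with those for glasses and with Edwards' theory.
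\end{abstract}
\maketitle

Edwards' proposal to describe a powder by an ensemble of its static packings \cite{Edwards} raised the question of how the temperature of that ensemble could be measured. In glasses, an effective temperature is read from the ratio $X$ between response and fluctuations \cite{CKP}. Nicodemi \cite{Nic} measured this ratio in simulations of the Tetris model of a shaken powder \cite{Tetris}. He found $X=1$ under strong shaking and values from about $-5$ to $-15$ under weak shaking, which he related to a negative compactivity. He left open how long the negative response lasts and whether $X$ has a static counterpart.

Later simulations traced the effect to a competition between a dilating surface and a compacting bulk, and reached no negative response at large amplitudes \cite{BL}. Tracer displacements were found to give positive ratios \cite{BCL}. The closest analytical results concern other models. Depken and Stinchcombe \cite{DS} obtained temperatures of opposite signs for the fast and slow motions of blocks on a ring. Mayer {\em et al.} \cite{Mayer,Leonard} obtained negative ratios in spin-facilitated models, including $-3\pi/(6\pi-16)$ for the Fredrickson--Andersen chain and $-3$ above two dimensions. In these works a change of temperature acts as a change of the unit of time, and we owe that idea to them. Their calculations use an effective dynamics that is valid at vanishing temperature or tapping strength.

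Here we compute $X$ in the Tetris model itself, with gravity and with controlled errors. Our main result needs no weak-shaking limit, because the large parameter is the depth of the vacancy being expelled. A second result covers all initial packings under weak shaking. We know of no earlier derivation of $X$ for this model.

The sites are the points $(i_1,i_2)$ of a square lattice with unit vectors $e_1,e_2$. The lattice is tilted, so that $z=i_1+i_2$ is the depth. We identify $(i_1,i_2)$ with $(i_1+W,i_2-W)$, so each row has $W\ge5$ sites. A site is empty or holds a rod along $e_1$ or $e_2$. Two rods along the same direction may not be neighbors in that direction. Subject to this rule, a rod hops to an empty upper neighbor at rate $p_{up}=x/(1+x)$ and to an empty lower neighbor at rate $p_{down}=1/(1+x)$. It turns at a fixed rate $r>0$ if at least three of its neighbors are empty. The shaking amplitude is $\Gamma=2/\ln(1/x)$, with $0<x<1$.

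The densest packing is a crystal with rods along $e_1$ on even rows and along $e_2$ on odd rows. Our box consists of the rows $-N<z\le N$, and its floor is a frozen piece of this crystal. It is half filled: in a reference ground state $o$, the crystal occupies all rows $z\ge1$ and fewer than $W$ sites of row $0$. A {\em vacancy} is an empty site with $z\ge1$. The total height of a configuration $\sigma$, measured from that of $o$, is
\begin{equation}
H(\sigma)=\sum_{\rm vacancies}z+\sum_{{\rm rods\ with\ }z\le0}|z| .
\end{equation}
Detailed balance holds with the unnormalized weights $\pi(\sigma)=x^{H(\sigma)}$.

Let $h(t)=\lan H(t)\ran$. Let $h_1(t,t_w)$ be the mean height of a replica in which $x$ is changed to $xe^{\epsilon}$ at time $t_w$. As in Ref.~\cite{Nic}, we set
\begin{equation}
\chi=\frac{\partial h_1}{\partial\epsilon}\Big|_{\epsilon=0},\qquad
B=\lan[H(t)-H(t_w)]^2\ran,\qquad X=\frac{2\chi}{B},
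\end{equation}
so that $X=1$ in equilibrium.

We shall see that every static packing in this box is a crystal with vacancies. The elementary act of compaction is thus the expulsion of a buried vacancy. Let $a_v$ be obtained from $o$ by removing the rod at a site $v$ of depth $d$ and adding one to the crystal at a fixed free site of row $0$. Then $H(a_v)=d$. Put
\[
t_d=x^{-4d},\qquad u=\sqrt d\,\ln d .
\]
Our main result is the following.

{\em Fix $W$, $r$, $x$ and $b>0$. Start from $a_v$, and let $d\to\infty$ with $\sqrt N\le d\le N$. Then}
\begin{equation}
h(t)=d+O(u)\ \ \text{for } t\le d^{-50}t_d,\qquad
h(t)=O(1)\ \ \text{for } t\ge d^{50}t_d .
\label{drop}
\end{equation}
{\em Uniformly for $t_w$ and $t-t_w$ between $d^{-b}t_d$ and $d^{\,b}t_d$, we have $t^2\ddot h(t)=O(d\ln^2d)$ and}
\begin{align}
\chi&=4d\,(t-t_w)\,\dot h(t)+O(d^{3/2}\ln^2d),\label{chi}\\
B&=d\,[h(t_w)-h(t)]+O(d^{3/2}\ln d).\label{B}
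\end{align}

Before giving the proof we draw three consequences. Consider the window $d^{-60}\le t/t_d\le d^{60}$, in which $h$ falls by $d+O(u)$. The times at which $|t\dot h|<d^{7/8}$ account for only $O(d^{7/8}\ln d)$ of this fall. At any other time in the window, take $t-t_w=t\,d^{-1/4}$ and expand $h(t_w)$ to first order. The leading terms of $\chi$ and $B$ are at least $d^{13/8}$ in size and dominate all the errors. Hence
\begin{equation}
X\to-8
\label{eight}
\end{equation}
during all but a vanishing fraction of the compaction. Subtracting the squared drift $[h(t)-h(t_w)]^2$ from $B$ does not change this limit.

Next, fix $t_w/t$ and integrate over $\ln t$ across the window. Equations (\ref{drop})--(\ref{B}) give $\int\chi\,{\rm d}\ln t\sim-4d^2(1-t_w/t)$ and $\int B\,{\rm d}\ln t\sim d^2\ln(t/t_w)$. The averaged relation therefore has no free parameter:
\begin{equation}
\frac{2\int\chi\,{\rm d}\ln t}{\int B\,{\rm d}\ln t}\ \to\ -8\,\frac{1-t_w/t}{\ln(t/t_w)} .
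\label{curve}
\end{equation}

Finally, place the vacancy at a uniformly random site. Averaging (\ref{drop}) over $d$, and bounding the shallow vacancies by (\ref{dom}) below, gives for $t\ge1$
\begin{equation}
h(t)=\frac{N^2-\ell^2}{2N}+o(N),\qquad \ell=\min\Big(N,\frac{\Gamma}{8}\ln t\Big).
\label{front}
\end{equation}
A pile shaken at any fixed amplitude above $\Gamma$ is thus lower, by an amount of order $N$, whenever $\ln t$ is a fixed fraction of $8N/\Gamma$. The negative response lasts for a time exponential in the depth of the pile, although the pile does eventually equilibrate.

We begin the proof by rewriting the hard-core rule. Call a rod {\em right} if it has the crystal's orientation at its site, and {\em wrong} otherwise. A configuration with no wrong rods is {\em regular}. A {\em defect} is a wrong rod or an empty site. The {\em axis} of a site is the direction a wrong rod would have there. From each site draw arrows to its two neighbors along the axis, which we call its {\em ends}.

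Every bond then carries one arrow, and every plaquette is a directed cycle. Each site has one incoming and one outgoing arrow above it, and likewise below it. The hard-core rule says exactly that {\em no arrow leads from a wrong rod to a right one}. Every move makes one right rod wrong or one wrong rod right.

It follows that a full plaquette is entirely right or entirely wrong, and so is a run of three or more full rows. It also follows that a lowest wrong rod can always hop down its arrow. Any configuration can therefore be made regular by downward hops, which proves our assertion about static packings.

We need three geometric facts. Throughout, $C$ denotes constants independent of $d$ and $N$. The first fact is that entropy is negligible against height. For $E\ge1$ and $n\le5$,
\begin{equation}
\#\{H\le E\}\le e^{C\sqrt E},\qquad
\pi\{\text{at least $n$ vacancies at depth}\ge j\}\le Cx^{nj}.
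\label{count}
\end{equation}
Indeed, $n$ vacancies leave at most $n$ incomplete rows and $n+1$ runs of full rows in $z\ge1$, and there are at most $n+W$ rods in $z\le0$. Given the occupied sites, there are thus at most $C^{n+1}$ choices of orientation. Hence
\[
Z\equiv\sum_\sigma\pi(\sigma)\le C\prod_{z\ge0}(1+Cx^z)^{2W}\le e^{C/(1-x)},
\]
where $C$ depends only on $W$. Evaluating this at $1-x=1/(2\sqrt E)$ gives the first bound. Singling out $n$ vacancies in the product gives the second. In particular $\pi\{H\ge E\}\le e^{C\sqrt E}x^E$.

The second fact is that {\em starting from $a_v$, the site $v$ stays empty until five vacancies are simultaneously at depth at least $d-C$}. Consider first an infinite cylinder with finitely many defects, at most three of which are empty sites. We claim that no sequence of moves takes a defect farther than an absolute distance $D$ from the initial empty sites.

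The class of reachable configurations contains a regular one. It contains none with exactly three wrong rods. To see this, note that at most two of their six arrows join wrong rods, and the others end on empty sites. Two arrows share an end only if they start on opposite sides of it. If two, one or no arrows join wrong rods, there are respectively at most zero, one or two shared ends. Each case requires four empty sites. Since the number of wrong rods changes by one at each move, it never exceeds two.

Two wrong rods must be adjacent or share an end, and the empty sites are then their three empty ends. The only available moves are hops of either rod to an unshared end, and hops of different rods commute. Such a configuration can therefore be bypassed through configurations with fewer wrong rods. With one wrong rod, at $i$, both ends of $i$ are empty. So the regular configurations of the class are linked by two kinds of step. In a {\em leap}, $i$ is empty and another empty site jumps over it from one end to the other. In a {\em star step}, the three empty sites lie among $i$ and its four neighbors both before and after. We call such a configuration a star; its center $i$ is unique.

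The only step out of the stars centered at $i$ is a leap of $i$ over an empty neighbor $i+e$ to $i+2e$. The third empty site is then adjacent to neither of the other two, so the only possible next step is the leap back. A class containing a star is therefore confined.

In a class without stars there are only leaps. Empty sites on even rows then keep to their $e_1$ lines, and those on odd rows keep to their $e_2$ lines. Leaps occur only over crossings of these lines, and two lines cross once every $W$ sites. Three successive leaps in one direction would need three crossings within five sites, and the other two empty sites cannot provide them. This proves the claim.

Back in the box, suppose that the rows $z\ge j$ start without defects and never hold more than $n$ vacancies, where $1\le n\le3$. Then the rows $z\ge j+D+4$ never hold $n$. If they did at some instant, the rows in between would be full. They would also be right, since otherwise the downward arrows would lead from one row to $W$ distinct vacancies. Now run the moves backwards. No further vacancy may enter $z\ge j$, so by the claim the $n$ vacancies remain an isolated group. They were therefore present at the start, a contradiction.

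Applying this three times shows that if $z\ge j$ never holds four vacancies, the rows $z\ge j+3D+13$ never change. A lone vacancy in the crystal takes part in no move, so $v$ may be regarded as filled up to and including the first move that alters the rows $z\ge d-3$. Taking $j=d-3D-16$ proves the second fact.

The third fact shows that four helping vacancies are enough. We view the configurations as the nodes of an electrical network \cite{network}. A move $m$ has conductance $c_m=x^{H_m}/(1+x)$ for a hop and $c_m=rx^{H_m}$ for a turn, where $H_m$ is the larger of the two heights. Let $R(\sigma)$ be the minimum of $\sum1/c_m$ over paths from $\sigma$ to $o$. Let $j$ be the depth of the deepest vacancy of $\sigma$, or zero if there is none. Then, for large $N$ and $H=H(\sigma)\le3N$,
\begin{equation}
R(\sigma)\le C(1+j)^2x^{-5j}+Cx^{-4H}.
\label{R}
\end{equation}

We build the path with a mobile cluster, a method used for kinetically constrained gases \cite{cluster}. In a regular configuration, let a site $i$ and one of its ends be empty. Then the contents of any two of the other three neighbors of $i$ can be exchanged. If the other end $i'$ is one of the two, or is empty, the rod simply hops through $i$. Otherwise the rod at $i'$ goes to the empty site of the pair, and the rod to be moved takes its place.

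An empty plaquette, or {\em void}, can therefore advance along $e_1$ through any regular configuration. One of its two leading sites has axis $e_1$, and the other has an arrow pointing to that one. We exchange the sites ahead and behind by a leap at the first and by the rule just given at the second.

To exchange the contents of any two sites $i+e_1$ and $i-e_2$, which lie two rows apart on a vertical, start a void just above all the rods. Advance it until it consists of $i$, $i-e_1$, $i+e_2$ and $i-e_1+e_2$; it has then covered neither of the two sites. Make the exchange through $i$ and retrace the path. The void meets at most two rods per row and lifts each by two rows. If the depth of $i$ is at most $z\ge0$ and there are $n$ vacancies, the height rises meanwhile by at most $4z+2n+C$.

Now let $\sigma$ settle by downward hops, which increase neither $H$ nor $j$. The result is regular and has no rod above two consecutive empty rows. Since $n\le C\sqrt H$, no rod is more than $C(1+\sqrt H)$ rows above row $0$. Let $v'$ be a deepest vacancy. We reach $a_{v'}$, or $o$ if there is no vacancy, by transferring surplus rods one at a time from $z\le0$ to the sites that still have to be filled. These sites have depth between $0$ and $H/2$, so no completed transfer raises the height.

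A transfer follows a route that goes vertically up into empty space, where a lone rod hops and turns freely, and then vertically down to the target. If the rod and the target share a vertical, the route is direct. We shift the rods on the route one by one, starting with the one nearest the target. Between exchanges, the occupied sites then differ from those at the start of the transfer by the displacement of a single rod. The height thus stays below
\[
H+H/2+4(H/2)+C(1+\sqrt H).
\]
After erasing loops, the path has at most $Ce^{C\sqrt H}$ moves by (\ref{count}). This gives the second term of (\ref{R}). From $a_{v'}$ we lift the vacancy two rows at a time and fill it by a last transfer. This takes $C(1+j)^2$ moves at heights at most $5j+C$, which gives the first term.

We now turn to the dynamics on the communicating class of $o$. Write $\|\phi\|^2=\sum_\sigma\pi|\phi|^2$ and $\cD(\phi)=\sum_mc_m|\nabla_m\phi|^2$, where $\nabla_m$ is the difference across the move $m$. For every function $\phi$ and every $1\le J\le2N$,
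\begin{equation}
\sum_\sigma\pi(\sigma)|\phi(\sigma)-\phi(o)|\le
CJ\left[x^{J/2}\|\phi\|+x^{-3J/2}\cD(\phi)^{1/2}\right].
\label{key}
\end{equation}
Indeed, the configurations with $j\ge J$ or $H\ge5J/4$ have total weight at most $Cx^J$. Since $|\phi(o)|\le\|\phi\|$, the Cauchy--Schwarz inequality bounds their contribution by the first term. For the others we use $|\phi(\sigma)-\phi(o)|^2\le R(\sigma)\cD(\phi)$. By (\ref{count}) and (\ref{R}),
\[
\sum\pi R^{1/2}\le C\sum_{j<J}(1+j)x^{-3j/2}+e^{C\sqrt J}x^{-5J/4}\le CJx^{-3J/2},
\]
which gives the second term.

Let $\Lambda=\max H\le Cd^4$. We call a quantity {\em negligible} if it is $O(e^{-u/C})$; this property survives multiplication by $e^{C\sqrt d}$. Write the distribution at time $t$ as $\pi\rho_t$. The invariance of $\pi$ and the spectral decomposition give
\begin{equation}
\rho_t\le x^{-d},\qquad \|\rho_t\|^2\le x^{-d},\qquad \cD(\rho_t)\le x^{-d}/t .
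\label{dom}
\end{equation}
In particular, $H>d+u$ has negligible probability at all times.

Each configuration has at most $CN$ moves. By (\ref{count}) and (\ref{dom}), five vacancies gather at depth $\ge d-C$ before time $t$ with probability at most $CNt\,x^{-d}x^{5d}=CNt/t_d$. Until then $H\ge d$, by the second fact. This proves the first half of (\ref{drop}). Next apply (\ref{key}) to $\rho_t$ with $x^{-4J}=t$. The total variation distance from equilibrium is then at most $CJ(t_d/t)^{1/8}$. It is $o(1/\Lambda)$ at $t=d^{50}t_d$ and cannot increase afterwards, which proves the second half.

For $t\ge d^{-b}t_d$ and $H(\sigma)\le d$, we have $\rho_t(o)\le1$ and $R(\sigma)\le Cd^2x^{-5H}$. Therefore
\[
\pi(\sigma)\rho_t(\sigma)\le x^H\left[1+\sqrt{R(\sigma)\cD(\rho_t)}\right]\le x^H+d^Cx^{3(d-H)/2}.
\]
The sum of this over $u\le H\le d-u$ is negligible. So $H(t)$ lies within $u$ of either $0$ or $d$, up to a negligible probability. The probability of being in the lower range at $t_w$ and in the upper range at $t$ is at most $x^{-u}\pi\{H\ge d-u\}$, which is also negligible. If $S(t)$ is the probability of the upper range, then $h=dS+O(u)$ and $B=d^2[S(t_w)-S(t)]+O(du)$. This proves (\ref{B}).

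The response is harder, because an asymptotic formula for $h$ cannot simply be differentiated with respect to $x$. We instead make the weights complex and apply Cauchy's inequality, a device known from commutator estimates \cite{CRW}.

The generator is $L=-M^{-1}K$, where $M={\rm diag}\,\pi$ and $K$ is the symmetric matrix of the form $\cD$. Given real numbers $w_\sigma$ and $w_m$, of largest modulus $|w|$, multiply $\pi(\sigma)$ by $e^{\zeta w_\sigma}$ and $c_m$ by $e^{\zeta w_m}$. This defines $M_\zeta$, $K_\zeta$ and $L_\zeta$. Let $\mu$ be the distribution at time $t_w$, and put
\[
\theta=t-t_w,\qquad \Phi_w(\zeta)=\mu\,e^{\theta L_\zeta}H .
\]
The derivative $\Phi_w'(0)$ is linear in $w$. Choose $w_\sigma=H(\sigma)-d$ and $w_m=\partial\ln c_m/\partial\ln x-5d=H_m-5d+O(1)$. To first order in $\epsilon$, the generator at $xe^\epsilon$ is then $e^{4d\epsilon}L_\epsilon$. Hence, exactly,
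\begin{equation}
\chi=4d\,\theta\,\dot h(t)+\Phi_w'(0).
\label{split}
\end{equation}
We must show that the last term is $O(du\ln d)$.

We first derive a bound valid for any $w$. Let $|\zeta|\le1/(10|w|)$, $|\arg s|\le3\pi/4$ and $s\ne0$. Since $\cos(3\pi/8)-(e^{1/10}-1)>1/4$,
\[
|\phi^\dagger(sM_\zeta+K_\zeta)\phi|\ge\tfrac14\left[|s|\,\|\phi\|^2+\cD(\phi)\right],
\]
so $s-L_\zeta$ is invertible. For an observable $f$, write $s(s-L_\zeta)^{-1}f=\bar f+\phi$, where $\bar f$ is the mean of $f$ with weights $\pi e^{\zeta w}$. Then $|\bar f|\le2\max|f|$ and $(sM_\zeta+K_\zeta)\phi=sM_\zeta(f-\bar f)$.

The right side sums to zero, so when we multiply it by $\phi^\dagger$ we may replace $\phi$ by $\phi-\phi(o)$. With $Q^2=\|\phi\|^2+\cD(\phi)/|s|$, inequality (\ref{key}) at $J=d$ gives
\[
Q^2\le C\max|f|\;d\,x^{d/2}\,(1+|st_d|^{1/2})\,Q .
\]
By (\ref{dom}), $|\mu\phi|\le x^{-d/2}\|\phi\|$. The exponential factors cancel, leaving
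\begin{equation}
|\mu\,s(s-L_\zeta)^{-1}f|\le Cd\max|f|\,(1+|st_d|^{1/2}).
\label{res}
\end{equation}
We invert the Laplace transform along the rays $\arg s=\pm2\pi/3$, joined by the arc $|s|=1/\theta$ that crosses the positive axis. This gives $|\Phi_w(\zeta)|\le d^C$. For real $\zeta$, the dynamics is a Markov chain whose distribution stays below $2x^{-d}\pi$, so $0\le\Phi_w\le3d$.

Now recall the two-constants theorem \cite{Ransford}. Let $F$ be analytic with $|F|\le A_1$ in a domain, and let $|F|\le A_0$ on a part of the boundary of harmonic measure $\omega$. Then $|F|\le A_0^\omega A_1^{1-\omega}$. In each half of the disc $|\zeta|\le1/(10|w|)$, the real diameter has $1-\omega\le C|w||\zeta|$. Thus $|\Phi_w|\le Cd$ for $|\zeta|\le1/(10|w|\ln d)$, and Cauchy's inequality gives
\begin{equation}
|\Phi_w^{(n)}(0)|\le Cd\,(|w|\ln d)^n,\qquad n=1,2.
\label{cauchy}
\end{equation}
This argument allows $t_w=0$. With $w_\sigma=0$ and $w_m=1$ we then have $\Phi_w(\zeta)=h(te^\zeta)$, which proves the stated bound on $t^2\ddot h$.

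Return to (\ref{split}) and divide $w$ into two parts. The near part is supported on the configurations with $|H-d|\le u$ and the moves with $|H_m-5d|\le3u$. By (\ref{cauchy}) it contributes $O(du\ln d)$. From now on $w$ denotes the remaining, far part. We show that it contributes $O(1)$.

Take $s$ real, with $d^{-b-2}\le st_d\le d^{\,b+2}$, and define
\[
\phi=s(s-L)^{-1}H,\qquad g=(sM+K)^{-1}\mu,\qquad p=s\pi g .
\]
Here $0\le\phi\le\Lambda$. The vector $p$ is the distribution at an exponentially distributed time after $t_w$, so $p\le x^{-d}\pi$. Differentiating the resolvent gives
\begin{equation}
s\int_0^\infty e^{-s\theta}\,\Phi_w'(0)\,{\rm d}\theta=
\sum_\sigma w_\sigma\,p\,(H-\phi)-\sum_mw_mc_m\nabla_mg\,\nabla_m\phi .
\label{first}
\end{equation}
The terms with $H>d+u$ are negligible by the bound on $p$. So are those with $H_m>5d+3u$, because $0\le g\le d^Cx^{-5d}$. Call $\sigma$ {\em low} if $H<d-u$. By (\ref{count}) and (\ref{R}),
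\[
\eta\equiv s\sum_{\rm low}\pi R\le e^{C\sqrt d}\,x^{4u}
\]
is negligible too.

We use two elementary properties of networks. The current in a bond never exceeds the total injected current. The potential produced by a unit current from $\sigma$ to $o$ varies by at most $R(\sigma)$ over the whole network. Since $Kg=\mu-p$, the first property gives $c_m|\nabla_mg|\le1$, and hence $|g(\sigma)-g(o)|\le R(\sigma)$.

Similarly $K\phi=s\pi(H-\phi)$, so $\phi$ is a superposition of potentials produced by currents of size at most $s\Lambda\pi(\sigma)$ from $\sigma$ to $o$. Apply the second property to the low sources and the first to the others:
\[
|\nabla_m\phi|\le\Lambda\eta+s\Lambda\,\pi\{H\ge d-u\}/c_m .
\]
This is negligible for $H_m<5d-3u$, and there are at most $e^{C\sqrt d}$ such moves. The whole second sum in (\ref{first}) is therefore negligible.

Only the low terms of the first sum remain. The bounds on the currents give
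\[
\sum_{\rm low}|p-\pi\,p(o)|\le\eta,\qquad \sum_{\rm low}\pi|\phi-\phi(o)|\le Z\Lambda\eta .
\]
Since $\sum\pi\phi=\sum\pi H$, the value $\phi(o)$ differs negligibly from the equilibrium height $H_{eq}$. Up to a negligible remainder $\psi(s)$, the right side of (\ref{first}) is thus
\[
p(o)\sum_\sigma\pi\,(H-d)(H-H_{eq})=V\,p(o),\qquad V=\sum_\sigma\pi\,(H-H_{eq})^2\le C .
\]

The remainder is analytic for $|\arg s|\le3\pi/4$. There it obeys $|\psi|\le d^C(1+|st_d|^{1/2})$, by (\ref{res}) and Cauchy's inequality in $\zeta$. For a point $s_0$ on the inversion contour with $|s_0|\le d/\theta$, apply the two-constants theorem in the region $|s_0|/2<|s|<2|s_0|$, $0<\pm\arg s<3\pi/4$. The harmonic measure of its real side, seen from $s_0$, is bounded below. So $\psi(s_0)$ is negligible. On the rest of the contour, the factor $e^{s\theta}$ makes the integral negligible.

The far part therefore contributes $V\rho_t(o)=O(1)$ plus a negligible term. This proves (\ref{chi}) and completes the proof of the main result.

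We now turn to weak shaking, where no geometric information is needed. The following holds for any finite lattice gas with hard constraints and the rates above. It includes the Tetris model with a flat floor and the fluidized or poured initial states of Ref.~\cite{Nic}.

{\em Fix the box, the initial distribution and an integer $k\ge1$. Put $t=\tau/x^k$ and $t_w=\tau_w/x^k$, with $0<\tau_w<\tau$. As $x\to0$, $h$ tends to an analytic nonincreasing function $h_k(\tau)$, and $\chi\to k(\tau-\tau_w)h_k'(\tau)\le0$. Wherever $h_k'\ne0$,}
\begin{equation}
\lim_{\tau_w\to\tau}\,\lim_{x\to0}X=-2k\,\frac{\lan\Delta\ran}{\lan\Delta^2\ran}\in[-2k,0).
\label{weak}
\end{equation}
{\em The averages are over the drops $\Delta\ge1$ of the height, weighted by their rates at time $\tau$. Some $h_k$ is nonconstant, unless the unshaken pile almost surely reaches the lowest height of its communicating class.}

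The existence of a limiting process on each time scale is known \cite{Landim}. We also need its derivative in $x$, so we argue directly. The matrix $M^{1/2}LM^{-1/2}$ is symmetric and analytic in $y=\sqrt x$. By Rellich's theorem \cite{Kato}, its eigenvalues $-\lambda_i$ and orthonormal eigenvectors can be chosen analytic at $y=0$. Since $\lambda_i\ge0$ for both signs of $y$, either $\lambda_i\sim\alpha_ix^{k_i}$ with $\alpha_i>0$ and $k_i$ an integer, or $\lambda_i\equiv0$, in which case we set $k_i=\infty$.

Let $P_k(\tau,y)$ be the part of $\exp(\tau L/x^k)$ that comes from the modes with $k_i\ge k$. For $\tau>0$, the other modes and their derivatives vanish faster than any power of $y$. The matrix $P_k$ is entire in $\tau$ and has at most a pole at $y=0$. Transition probabilities are bounded, so the pole is absent for all $\tau>0$, and hence identically. Thus $P_k$ is jointly analytic. Apart from the discarded modes,
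\[
h_1=\mu_0\,P_k(\tau_w,y)\,P_k\big((\tau-\tau_w)e^{k\epsilon},\,ye^{\epsilon/2}\big)H,
\]
where $\mu_0$ is the initial distribution. Differentiating in $\epsilon$ and letting $y\to0$ gives the limit of $\chi$, with $h_k=\mu_0P_k(\tau,0)H$.

By detailed balance, a transition probability from $\sigma$ to $\sigma'$ is at most $x^{H(\sigma')-H(\sigma)}$. The limiting probability $q_\Delta$ that $H(t_w)-H(t)=\Delta$ therefore vanishes for $\Delta<0$. The $q_\Delta$ are analytic, and $\sum\Delta q_\Delta=h_k(\tau_w)-h_k(\tau)$. So $h_k$ is nonincreasing, and for $\Delta\ge1$ we have $q_\Delta=n_\Delta(\tau-\tau_w)+O((\tau-\tau_w)^2)$ with rates $n_\Delta\ge0$. Then $h_k'=-\sum\Delta n_\Delta$ and $B\to\sum\Delta^2q_\Delta$, which gives (\ref{weak}).

Finally, $P_k(\tau,y)-P_{k+1}(x\tau,y)$ contains only the modes with $k_i=k$. At $y=0$ it is a sum of polynomials in $\tau$ times $e^{-\alpha_i\tau}$. Hence $h_k(\infty)=h_{k+1}(0)$ for all $k\ge0$. The case $k=0$ is the unshaken dynamics, while for large $k$ the limit is concentrated on the lowest height of each class. This proves the last assertion.

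The two results have the same form. Formally setting $k=4d$ and $\Delta=d$ in (\ref{weak}) reproduces (\ref{eight}): a void of four vacancies must be pushed down to depth $d$ in order to release one. The depth cancels, so $X$ stays finite although the barrier diverges. This is the static counterpart of $X$ in the dilute pile. It also shows that there is no threshold amplitude above which negative responses disappear. Stronger shaking only shortens the time $t_d$ at which a given depth is reached.

For comparison with glasses, note that Refs.~\cite{Mayer,Leonard} use the connected correlation $C_c(t,t_w)$ in place of $B$. The proof of (\ref{B}) gives $C_c=h(t)[d-h(t_w)]+O(du)$. At the times used in (\ref{eight}), and while $h$ is of order $d$, the corresponding ratio is $\chi/[C_c(t,t)-C_c(t,t_w)]\sim-4d/h(t)$. It is negative as well.

These results do not support reading a negative $X$ as a negative Edwards compactivity. The value $-8$ is the same for all widths and amplitudes, and the number of packings enters its derivation only through the error terms. Its sign arises because rods must be lifted before the pile can sink. This agrees with the interpretation of negative ratios in spin models given in Ref.~\cite{Leonard}.

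We have not treated a finite density of vacancies at fixed amplitude, where several vacancies may be released together. The values measured in Ref.~\cite{Nic} are of the same order as ours, but they belong to that regime, so we claim no quantitative agreement.

In summary, we have derived a generalized fluctuation-dissipation theorem for the Tetris model under gravity. For a deeply buried vacancy it holds at every shaking amplitude, with the ratio $X=-8$ and the averaged curve (\ref{curve}). The negative response persists for times exponential in the depth of the pile. For arbitrary packings under weak shaking, the ratio is negative on every time scale on which the pile compacts, and is given by (\ref{weak}).

\end{document}
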